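\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\endofproof{\nobreak\hfill$\blacksquare$\goodbreak\medskip}
\def\Proof{\noindent\textsc{Proof}}

\newcounter{EDprop}
\renewcommand{\theEDprop}{\textbf{P}$_{\!\mbox{\tiny ED}}\mathbf{\arabic{EDprop}}$}
\newenvironment{propED}
{\refstepcounter{EDprop}\begin{list}{\theEDprop}{\leftmargin 50pt\rightmargin 40pt\labelsep 10pt\labelwidth 40pt}\item}
{\end{list}}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\Sp{\mathrm{Sp}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\U{\mathrm{U}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\GG{\mathcal{G}}
\def\BB{\mathcal{B}}
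\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\ed{\operatorname{erg\text{-}dim}}

\begin{document}

\title{Examples of Kazhdan Lattices with Small Ergodic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ergodic dimension is the Measure Equivalence invariant which takes the value $1$ exactly on the infinite groups measure equivalent to a free group. For a lattice in $\Sp(n,1)$ it was known to lie between $2n$ and $4n-1$. We prove that it is at most $3n$. More generally, for the Kazhdan groups $\SU(p,q)$, $\Sp(p,q)$ and $\SO(2p,2q)$, it is smaller than the dimension of the symmetric space by at least $p$. The actions are co-induced from the complex hyperbolic sublattices, whose contributions are assembled along a Tits building.
\end{abstract}

\section{Introduction}

An infinite countable group is Measure Equivalent (ME) to a free group exactly when one of its free probability measure preserving (p.m.p.) actions carries an equivariant field of trees. Replacing trees by contractible complexes leads to the \textit{ergodic dimension} of D.~Gaboriau \cite{Gab02}, a ME invariant which tells how far a group is from the class of the free groups (see the survey part of \cite{Gab05}).

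Lattices are the natural test case. Let $\Gamma$ be a lattice in a simple Lie group $G$ with symmetric space $X$. When $G$ has a compact Cartan subgroup, the $\ell^2$ Betti numbers show that $\ed(\Gamma)\geq\frac12\dim X$ \cite{Bor85,Gab02}. In the other direction, one may replace $\Gamma$ by a non-uniform lattice and use \cite{BS73}. This saves at most the real rank of $G$. Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT} save one dimension for every closed aspherical manifold of dimension at least $2$, and for all the actions at once. So for $\Sp(n,1)$ the known range is
$$2n\leq \ed(\Gamma)\leq 4n-1 ,$$
and the dimension saved does not grow with $n$.

The usual source of savings is a homomorphism, or a cocycle, with values in an amenable group. Property (T) rules these out \cite[Th.~9.1.1]{Zim84}. Nevertheless, the theorem of Hutchcroft--Pete that infinite Kazhdan groups have cost $1$ \cite{HP20} shows that well chosen actions of such groups can be surprisingly economical in degree one.

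\bigskip\noindent
We show that, for Kazhdan lattices of bounded rank, a fixed proportion of the dimension can be removed.

\begin{theorem}[Cor.~\ref{cor:main}]\label{th:Sp}
For $n\geq2$, every lattice $\Gamma$ in $\Sp(n,1)$ satisfies
$$2n\leq \ed(\Gamma)\leq 3n .$$
The same inequalities hold for the lattices in $\SU(n,2)$ and in $\SO(2n,2)$.
\end{theorem}

In the three cases the symmetric space has dimension $4n$. Thus a closed quaternionic hyperbolic $4n$-manifold, whose fundamental group acts freely on no contractible complex of dimension less than $4n$, admits a measurable model of dimension $3n$. The general statement is the following.

\begin{theorem}[Cor.~\ref{cor:main}]\label{th:general}
Let $p\geq q\geq 1$ with $p\geq 2$. Let $G$ be $\Sp(p,q)$, or $\SO(2p,2q)$, or (for $q\geq2$) $\SU(p,q)$, and let $X$ be its symmetric space. Every lattice $\Gamma$ in $G$ satisfies
$$\tfrac12\dim X\leq \ed(\Gamma)\leq \dim X-p .$$
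\end{theorem}

The lower bounds are the known ones. We do not determine the exact value, which we expect to be $\frac12\dim X$ (see Question~\ref{q:middle}).

\bigskip
By Poincar\'e duality, saving $p$ dimensions amounts to the vanishing, in degrees less than $p$, of a measurable homology (Def.~\ref{def:deep}). A suitable arithmetic lattice $\Gamma$ contains many lattices $\Lambda$ of groups $\U(a,1)$, $a\leq p$. These do not have property (T). They virtually map onto free abelian groups, and complex Morse theory gives the vanishing for $\Lambda$ in degrees less than $a$. The cocycles attached to the different $\Lambda$'s cannot come from a cocycle of $\Gamma$. But no compatibility between them is needed: the co-induction of \cite[Sect.~3.4]{Gab05} makes all of them available in a single $\Gamma$-action. For $\Sp(n,1)$, the complex hyperbolic subspaces containing a given one of complex dimension $a$ form a symplectic building of rank $n-a$, and this supplies the $n-a$ missing degrees.

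It then remains to deform a skeleton of the manifold into the system of all these subspaces. This is the main difficulty, because the subspaces are cut out by equations and form only a countable family. We reduce it, by a dilation and an ultraproduct, to the connectivity of a poset of isotropic subspaces over a valuation ring (Prop.~\ref{prop:valuation}).

\medskip
Several ingredients have close relatives in the literature. The scheme of passing a vanishing property from stabilizers to a group acting on a highly connected complex is that of Ab\'ert--Bergeron--Fr\k{a}czyk--Gaboriau \cite{ABFG}; see \cite{LLMSU} for a dynamical version, and \cite{ST} for a measurable cohomological dimension over $\C$. The use of the Albanese map of ball quotients follows Llosa Isenrich--Py \cite{LP}. The deformation of the skeleton is a piecewise linear analogue of M.~Gromov's horizontal triangulations \cite{Gro96}. Proposition~\ref{prop:valuation} belongs to the family of connectivity theorems of \cite{Abr96,KL}.

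\section{Generalities about Ergodic Dimension}

\subsection{Basic Properties}

Let $\Gamma$ have a free p.m.p.\ action on a standard probability space $Y$. Consider the measurable fields $(\Sigma_y)_{y\in Y}$ of contractible countable simplicial complexes, equipped with an action $\gamma:\Sigma_y\to\Sigma_{\gamma y}$ that has a Borel fundamental domain on the vertices. The \textbf{ergodic dimension} $\ed(\Gamma)$ is the least dimension of such a field, over all the choices of $Y$ \cite[D\'ef.~3.18 and 6.4]{Gab02}.

\begin{propED}\label{P:ME}
The ergodic dimension is a ME invariant \cite[Prop.~6.5]{Gab02}.
\end{propED}
In particular it is the same for all the lattices of a Lie group, and it is not affected by finite kernels or finite index subgroups.

\begin{propED}\label{P:l2}
If the $\ell^2$ Betti number $\beta_j(\Gamma)$ is non-zero, then $\ed(\Gamma)\geq j$ \cite{Gab02}.
\end{propED}
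The groups of Theorem~\ref{th:general} have a compact Cartan subgroup, so that this applies with $j=\frac12\dim X$ \cite{Bor85}.

\subsection{Deep Actions}

Given a p.m.p.\ action of $\Gamma$ on $Y$ and a countable $\Z\Gamma$-module $N$, we write $L^0(Y,N)$ for the module of measurable maps $Y\to N$ modulo null sets, with $(\gamma f)(y)=\gamma f(\gamma^{-1}y)$. An \textbf{extension} of $Y$ is a p.m.p.\ $\Gamma$-space with an equivariant measure preserving map to $Y$.

\begin{definition}\label{def:deep}
A p.m.p.\ action of $\Gamma$ on $Y$ is \textbf{$k$-deep} if
$$H_i(\Gamma;L^0(Y',N))=0\qquad\text{for all } i<k,$$
for every extension $Y'$ of $Y$ and every countable $\Z\Gamma$-module $N$. The group $\Gamma$ is \textbf{$k$-deep} if it has such an action.
\end{definition}
Every group is $0$-deep, and an extension of a $k$-deep action is $k$-deep.

\begin{propED}\label{P:coind}
(Co-induction) Let $(\Lambda_s)$ be a countable family of subgroups of $\Gamma$, where $\Lambda_s$ is $k_s$-deep. Then $\Gamma$ has a free p.m.p.\ action whose restriction to each $\Lambda_s$ is $k_s$-deep.
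\end{propED}
\Proof: The action co-induced from a $\Lambda_s$-space $Y_s$ is, as a $\Lambda_s$-space, an extension of $Y_s$ \cite[Sect.~3.4]{Gab05}. Take the product of these actions and of a free one.\endofproof

\begin{propED}\label{P:index}
(Finite Index) If a finite index subgroup $\Gamma_1$ of $\Gamma$ is $k$-deep, then so is $\Gamma$.
\end{propED}
\Proof: Let $Y_1$ be $k$-deep for $\Gamma_1$. An extension $Y'$ of the induced space $\Gamma\times_{\Gamma_1}Y_1$ is induced from an extension $Y_1'$ of $Y_1$. Then $L^0(Y',N)$ is induced from $L^0(Y_1',N)$, and Shapiro's lemma applies.\endofproof

\begin{propED}\label{P:dim}
(Dimension) Let $\Gamma$ be the fundamental group of a closed, orientable, aspherical smooth manifold of dimension $m$. If $\Gamma$ is $k$-deep, with $1\leq k\leq m-3$, then $\ed(\Gamma)\leq m-k$.
\end{propED}
This is the argument of Eilenberg--Ganea (see \cite[Ch.~VIII]{Bro82}), carried out with a parameter.

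\smallskip
\Proof: Let $Y$ be free and $k$-deep, and put $d=m-k$. Let $X$ be the universal cover, with an invariant triangulation, chain groups $C_j$ and cycle groups $Z_j$. By Poincar\'e duality, $H^{d+1}(\Gamma;L^0(Y,Z_d))=0$. The cocycle $\sigma\mapsto\partial\sigma$, constant in $y$, is thus a coboundary. As $Z_d=\partial C_{d+1}$, this means that there is an equivariant measurable family of retractions $r_y:C_d\to Z_d$. The boundary map sends the image of $1-r_y$ isomorphically onto $Z_{d-1}$.

Form $X'$ from the $(d-1)$-skeleton of $X$ by attaching equivariantly, at a vertex of each $d$-simplex, a sequence of $(d-1)$-spheres. Then $X'$ is $(d-2)$-connected and $H_{d-1}(X')=Z_{d-1}\oplus\bigoplus_{n\geq1}C_d$. The map
$$\Phi_y:\bigoplus_{n\geq0}C_d\to H_{d-1}(X'),\qquad (c_n)\mapsto\Bigl(\partial c_0,\ \bigl(r_yc_{n-1}+(1-r_y)c_n\bigr)_{n\geq1}\Bigr)$$
is bijective: the first coordinate prescribes $(1-r_y)c_0$, and the $n$-th one prescribes $r_yc_{n-1}$ and $(1-r_y)c_n$.

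Since $d\geq3$, the Hurewicz theorem represents the image of each basis element by a simplicial map from a triangulated sphere to $X'$. There are only countably many such maps and $\Gamma$ acts freely on the basis, so the choices can be made measurable and equivariant. Along each map attach a $d$-cell, in the form of a simplicial mapping cylinder capped with a cone. The resulting complexes $\Sigma_y$ are $d$-dimensional, simply connected and acyclic. Representatives for the orbits of vertices of $X'$ and of basis elements give a Borel fundamental domain.\endofproof

\subsection{A Criterion}

We identify a poset $P$ with its complex of chains, and write $P_{>U}$ for the set of elements above $U$. We call $P$ \textbf{$c$-acyclic} if $\tilde H_i(P;\Z)=0$ for $i\leq c$. So $(-1)$-acyclic means non-empty, and the condition is void for $c\leq-2$. Two order preserving maps $f\leq f'$ between posets are homotopic \cite{Qui78}. The \textbf{norm} of a simplicial chain is the sum of the absolute values of its coefficients.

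\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be a cocompact lattice in a connected Lie group $G$, and $k\geq1$. Let $P$ be a countable $\Gamma$-invariant set of subspaces of a finite dimensional representation of $\Gamma$, ordered by inclusion. Assume:
\begin{itemize}
\item[(S)] for each $U\in P$, the stabilizer $\Gamma_U$ has a normal subgroup $\Lambda_U$ acting trivially on $P_{>U}$, and there is an integer $a_U\geq 0$ such that $\Lambda_U$ is $a_U$-deep and $P_{>U}$ is $(k-a_U-2)$-acyclic.
\end{itemize}
Assume also that we are given non-empty subposets $P_i(g,\delta)\subset P$, for $0\leq i<k$, $g\in G$ and small $\delta>0$, increasing with $\delta$, such that $P_i(\gamma g,\delta)=\gamma P_i(g,\delta)$ for $\gamma\in\Gamma$, and:
\begin{itemize}
\item[(L1)] for each $\varepsilon$ there is $\delta$ such that $P_i(g',\delta)\subset P_i(g,\varepsilon)$ whenever $g,g'$ are $\delta$-close for a fixed left invariant Riemannian metric;
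\item[(L2)] for $i\leq k-2$ and each $m$, there is $m'$ with the following property. For each $\varepsilon$ there is $\delta$ such that, for all $g$, every reduced $i$-cycle of norm $\leq m$ in $P_i(g,\delta)$ bounds a chain of norm $\leq m'$ in $P_{i+1}(g,\varepsilon)$.
\end{itemize}
Then $\Gamma$ is $k$-deep.
\end{proposition}

\Proof: Take by \ref{P:coind} an action that is $a_U$-deep for every $\Lambda_U$. Let $Y'$ be an extension and $M=L^0(Y',N)$. For a $\Gamma$-complex $Z$, write $H^\Gamma_*(Z)$ for the homology of $\Gamma$ with coefficients in the chain complex $C_*(Z)\otimes M$ \cite[Ch.~VII]{Bro82}.

\smallskip\noindent\textit{Step 1: $H_i^\Gamma(P)=0$ for $i<k$.}
Filter $C_*(P)$ according to the dimension of the smallest member of a chain. The successive quotients are direct sums of complexes induced from the $\Gamma_U$-complexes $D_U=\tilde C_{*-1}(P_{>U})$. Now $D_U$ is a complex of free abelian groups on which $\Lambda_U$ acts trivially, without homology in degrees less than $k-a_U$. It is thus homotopy equivalent to a free complex that vanishes in these degrees. Homology commutes with direct sums, so $H_i(\Lambda_U;D_U\otimes M)=0$ for $i<k$. The Hochschild--Serre spectral sequence gives the same for $\Gamma_U$, and Shapiro's lemma concludes.

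\smallskip\noindent\textit{Step 2: for a fine invariant triangulation of $G$, there is an equivariant, augmentation preserving chain map $f:C_*(G^{(k-1)})\to C_*(P)$.}
Put $m_0=1$, and let $m_{i+1}$ be the number $m'$ given by (L2) for $m=(i+2)m_i$. Fix a small $\varepsilon_{k-1}$ and define the $\varepsilon_i$ downwards: apply (L2) to $\varepsilon_{i+1}$, and then (L1) to the resulting $\delta$, to get $\varepsilon_i$. Triangulate $\Gamma\backslash G$ with mesh smaller than all the $\varepsilon_i$, lift to $G$, and choose equivariantly a point $g_\sigma$ in each simplex $\sigma$.

We define $f(\sigma)$, for $\dim\sigma=i$, as a chain of norm $\leq m_i$ in $P_i(g_\sigma,\varepsilon_i)$. For a vertex, take any element of this poset. If $\dim\sigma=i+1$, then $f(\partial\sigma)$ is a reduced cycle of norm $\leq(i+2)m_i$ in $P_i(g_\sigma,\delta)$, and (L2) provides $f(\sigma)$. As $\Gamma$ acts freely on the simplices, it is enough to do this for one simplex in each orbit.

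\smallskip\noindent\textit{Step 3.}
We prove by induction on $j<k$ that $H_j(\Gamma;M)=0$ for all $N$. The groups $H_s(G;\Z)$ are finitely generated, and $\Gamma$ acts trivially on them because $G$ is connected. By the universal coefficient theorem, $H_s(G;M)$ is an extension of finite sums of modules $L^0(Y',N')$, where $N'$ is $N$, or the kernel or the cokernel of the multiplication by an integer on $N$. So $H_r(\Gamma;H_s(G;M))=0$ for $r<j$. The spectral sequence with these terms converges to $H_*^\Gamma(G)$, and it shows that $H^\Gamma_j(G)\to H_j(\Gamma;M)$ is onto. Since $j\leq k-1$, so is $H_j^\Gamma(G^{(k-1)})\to H_j(\Gamma;M)$. This last map is induced by the augmentation. By Step~2 it factors through $H_j^\Gamma(P)$, which is zero by Step~1.\endofproof

\section{A Construction of Deep Actions}

Let $F=\Q(\sqrt2)$ and $E=F(i)\subset\C$. A Hermitian space $(W,h)$ over $E$ is \textbf{admissible} if it becomes positive definite when $\sqrt2$ is sent to $-\sqrt2$. It is then anisotropic, and each of its subspaces is non-degenerate and admissible. Signatures, and the words positive and negative, refer to $W_\C=W\otimes_E\C$. If $W$ has signature $(a,b)$, the arithmetic subgroups of its unitary group are cocompact lattices in $\U(a,b)$.

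\subsection{Ball Quotients}

\begin{proposition}\label{prop:albanese}
Let $\Lambda$ be the fundamental group of a closed aspherical K\"ahler manifold of complex dimension $a\geq 1$ whose Albanese map is an immersion. Then $\Lambda$ is $a$-deep.
\end{proposition}

\Proof: Let $B$ be the universal cover, with an invariant triangulation. The Albanese map lifts to a holomorphic immersion $\alpha:B\to\C^m$ with $\alpha(\lambda x)=\alpha(x)+\varphi(\lambda)$, where $\varphi$ maps $\Lambda$ onto a lattice. We use real coordinates in which this lattice is $\Z^{2m}$. Put $K=\ker\varphi$ and $\hat B=K\backslash B$. The induced map $\hat B\to\C^m$ is proper.

Choose an integer $T$ such that the image of each simplex has diameter $\leq T-2$ for the sup norm. For $2^r>2T$ and $1\leq t\leq T$, let
$$Q_r^t=[t,2^r-t]^{2m},\qquad S_r^t=\bigcup_{v\in\{0,2^r\}^{2m}}(Q_r^t+v).$$
A simplex $\sigma$ \textit{lies over} a set if $\alpha(\sigma)$ is contained in it.

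\smallskip\noindent\textbf{Claim.} \textit{Let $j>a$ and let $z$ be a $K$-equivariant $j$-cocycle on $B$, with values in any $K$-module. Then $z=\delta b$ for a $K$-equivariant cochain $b$. If $z$ vanishes on the simplices lying over $S_r^1$, then $b$ may be chosen to vanish on those lying over $S_r^T$.}

\smallskip
By Kallin's lemma \cite{Kal65}, two polynomially convex compact sets that are strictly separated by a real hyperplane have a polynomially convex union. Repeated use of this shows that $S_r^T$ is polynomially convex. So there is a smooth strictly plurisubharmonic exhaustion of $\C^m$ that is negative on $S_r^T$ and positive outside the interior of $S_r^{T-1}$ \cite[Th.~2.6.11]{Hor90}. Pull it back to $\hat B$ and perturb it to a Morse function $\rho$ with the same properties and with $0$ as a regular value. All the critical points have index $\leq a$ \cite{AF59}. With $D=\{\rho\leq0\}$, we get $H^j(\hat B)=H^j(\hat B,D)=0$ for every local system. Finally, $D$ contains the subcomplex lying over $S_r^T$, and is contained in the one lying over $S_r^1$. The claim follows.

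\smallskip
Let $\Lambda$ act by translation, via $\varphi$, on the $2$-adic odometer $\Z_2^{2m}$. Let $Y$ be an extension. For $y\in Y$, let $A_r^t(y)$ be the subcomplex of the simplices that lie over $Q_r^t+v$ for some $v\in\Z^{2m}$ congruent modulo $2^r$ to the image of $y$. These subcomplexes depend equivariantly on $y$. They increase with $r$, and exhaust $B$ for almost every $y$.

A $j$-cocycle of $\Lambda$ in $L^0(Y,N)$ is an equivariant measurable family $(z_y)$ of $N$-valued $j$-cocycles on $B$. For $j>a$, we construct equivariant families of cochains $(b^r_y)$ such that
$$z_y=\delta b_y^r\ \text{ on }A_r^1(y),\qquad b_y^{r+1}=b_y^r\ \text{ on }A_r^T(y).$$
Assume that $b^r$ is given. Let $Y_{r+1}\subset Y$ be the $K$-invariant set of points congruent to $0$ modulo $2^{r+1}$. Restricted to $Y_{r+1}$, the family $z-\delta b^r$ is a $K$-equivariant cocycle with values in $L^0(Y_{r+1},N)$, which vanishes over $S_r^1$. Let $b$ be given by the claim. Each pair $(y,\sigma)$ with $\sigma\in A^1_{r+1}(y)$ has a $\Lambda$-translate in which $y\in Y_{r+1}$ and $\sigma$ lies over $Q^1_{r+1}$, and this translate is unique up to $K$. So the values of $b$ on such pairs extend to a $\Lambda$-equivariant family $u_y$ of cochains on $A^1_{r+1}(y)$. Extend $u_y$ by zero, and put $b^{r+1}=b^r+u$. The first term of the sequence is obtained in the same way from the first assertion of the claim.

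On each simplex, $b^r_y$ is eventually constant, and the limit is a primitive of $z$. Thus $H^j(\Lambda;L^0(Y,N))=0$ for $j>a$. By Poincar\'e duality, the odometer is $a$-deep.\endofproof

\begin{corollary}\label{cor:ball}
If $W$ is admissible of signature $(a,1)$, every torsion-free arithmetic subgroup of its unitary group is $a$-deep.
\end{corollary}
\Proof: There is nothing to prove for $a=0$. For $a=1$, the Albanese map of a closed hyperbolic Riemann surface is an embedding. For $a\geq2$, the group is a cocompact arithmetic lattice of the simplest type. It has a finite index subgroup with positive first Betti number (Kazhdan \cite{Kaz77}), and then one whose ball quotient is immersed by the Albanese map (Eyssidieux \cite{Eys18}; see \cite[Sect.~3]{LP}). Apply Prop.~\ref{prop:albanese} and \ref{P:index}.\endofproof

\subsection{Unitary Groups}

\begin{lemma}\label{lem:positive}
In an admissible space of signature $(r,s)$, the poset of non-zero positive subspaces is $(r-2)$-acyclic.
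\end{lemma}
\Proof: We use induction on $r+s$, and may assume $r\geq1$. If $s=0$, there is a greatest element. Otherwise let $H$ be the orthogonal of a negative vector. After removing the lines that are not in $H$, the poset retracts by $U\mapsto U\cap H$ onto that of $H$, which is $(r-2)$-acyclic. The link of a removed line $L$ is the poset of $L^\perp$, which is $(r-3)$-acyclic.\endofproof

\begin{theorem}\label{th:unitary}
If $W$ is admissible of signature $(p,q)$ with $q\geq1$, every torsion-free arithmetic subgroup $\Gamma$ of its unitary group is $p$-deep.
\end{theorem}

\Proof: We may assume $p\geq1$. We apply Prop.~\ref{prop:criterion} with $G=\U(p,q)$ and $k=p$ to the set $P$ of subspaces $U\subset W$ of signature $(a,1)$, $0\leq a\leq p$.

Let $\Lambda_U$ be the subgroup of $\Gamma$ that fixes $U^\perp$ pointwise. It is arithmetic in the unitary group of $U$, hence $a$-deep by Cor.~\ref{cor:ball}. The poset $P_{>U}$ is that of the non-zero positive subspaces of $U^\perp$, a space of signature $(p-a,q-1)$. So Lemma~\ref{lem:positive} gives (S).

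Identify $W_\C$ with $\C^p\oplus\C^q$, with its standard form and its Euclidean norm, and fix a unit vector $v\in\C^q$. Let $P_i(g,\delta)$ be the set of subspaces $U\subset W$ such that $g^{-1}U_\C$ is at distance less than $\delta$, in the Grassmannian, from a subspace $\C v\oplus T$ with $T\subset\C^p$ and $\dim T\leq i$. For $\delta$ small, this is a subset of $P$. It is non-empty because $E$ is dense in $\C$, and (L1) is clear.

For (L2), take an $i$-cycle of norm $\leq m$ in $P_i(g,\delta)$. It involves at most $(i+1)m$ subspaces $U_s$, with associated $T_s\subsetneq\C^p$. Comparing volumes on the unit sphere of $\C^p$, we find a unit vector $w\in\C^p$ at distance at least $c$ from all the $T_s$, where $c>0$ depends only on $m$ and $p$. Put $t=\varepsilon/10$, and choose a line $A\subset W$ such that $g^{-1}A_\C$ contains a vector $\delta$-close to $v+tw$. If $\delta$ is small enough in terms of $c$ and $t$, then $g^{-1}(U_s+A)_\C$ is $\varepsilon$-close to $\C v\oplus T_s\oplus\C w$. Thus $U_s$, $U_s+A$ and $A$ belong to $P_{i+1}(g,\varepsilon)$. The homotopy $U\leq U+A\geq A$ fills the cycle by a chain of norm $\leq(i+2)m$.\endofproof

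\subsection{Quaternionic and Orthogonal Groups}

Let $p,q\geq1$ and $\ell=p+q$. Equip $W=E^{\ell}$ with the admissible form
$$\sum_{s\leq p}\bar x_sy_s-\sqrt2\sum_{s>p}\bar x_sy_s ,$$
and let $(V,h)$ be the orthogonal sum $W\oplus W$. For $\eta=\pm1$, put
$$J(w,w')=(\eta\bar w',\bar w),\qquad \omega(x,y)=h(Jx,y).$$
The map $J$ is antilinear, $J^2=\eta$ and $h(Jx,Jy)=\overline{h(x,y)}$. The form $\omega$ is bilinear, alternating for $\eta=-1$ and symmetric for $\eta=1$. It is \textbf{hyperbolic of rank $\ell$}, i.e.\ a sum of $\ell$ hyperbolic planes. From now on, \textbf{isotropic} means totally isotropic for $\omega$.

Let $G$ be the identity component of the group of automorphisms of $V_\C$ preserving $h$ and $\omega$. It is $\Sp(p,q)$ for $\eta=-1$ and $\SO_0(2p,2q)$ for $\eta=1$. It comes from an $F$-group that is compact at the other real place of $F$, so its arithmetic subgroups are cocompact lattices.

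\begin{theorem}\label{th:isotropic}
Every torsion-free arithmetic subgroup $\Gamma$ of $G$ is $p$-deep.
\end{theorem}

Let $e'$ be the last basis vector of the first copy of $W$. It is isotropic and negative. Complete it to a hyperbolic basis of $(V,\omega)$, and call $e$ the basis vector with $\omega(e,e')=1$. Give $V_\C$ the Euclidean norm for which this basis is orthonormal. For $R>1$, let $\PP_R$ be the poset of isotropic subspaces $U\subset V$ that contain a vector $v$ with $\omega(e,v)=1$ and $|v|<R$. The condition does not change if we allow $v\in U_\C$.

\begin{proposition}\label{prop:bounded}
For $i\leq\ell-3$ and each $m$, there is $m'\geq 2$ such that every reduced $i$-cycle of norm $\leq m$ in $\PP_2$ bounds a chain of norm $\leq m'$ in $\PP_{m'}$.
\end{proposition}
We postpone its proof to Section~\ref{sect:valuation}.

\medskip
\Proof\ of Th.~\ref{th:isotropic}: We apply Prop.~\ref{prop:criterion} with $k=p$ to the set $P$ of isotropic subspaces of $V$ that contain a negative vector.

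\smallskip\noindent\textit{Stabilizers.}
Let $U\in P$ have signature $(a,b)$, so that $b\geq1$. Since $U$ is isotropic, $JU$ is $h$-orthogonal to $U$. It has the same signature, whence $b\leq q$. Let $U'$ be the $h$-orthogonal of $U\oplus JU$. Then the $\omega$-orthogonal of $U$ is $U\oplus U'$, and $P_{>U}$ is the poset of non-zero isotropic subspaces of $U'$. By Witt's theorem, $(U',\omega)$ is hyperbolic of rank $\ell-a-b\geq p-a$. By the Solomon--Tits theorem \cite{Sol69}, $P_{>U}$ is $(p-a-2)$-acyclic.

Let $\Lambda_U$ be the kernel of the action of $\Gamma_U$ on $U'$. Each unitary transformation $u$ of $U$ extends to an element of $G$, by $JuJ^{-1}$ on $JU$ and by the identity on $U'$. This embedding is defined over $F$, and $\Lambda_U$ is the intersection of its image with $\Gamma$. So $\Lambda_U$ is a torsion-free arithmetic subgroup of the unitary group of $U$. It is $a$-deep by Th.~\ref{th:unitary}, and (S) holds.

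\smallskip\noindent\textit{Local fillings.}
For all $i$, let $P_i(g,\delta)=P(g,\delta)$ be the set of isotropic subspaces $U\subset V$ such that $g^{-1}U_\C$ contains a vector at distance less than $\delta$ from $e'$. For $\delta$ small such a vector is negative, so that $P(g,\delta)\subset P$. Condition (L1) is clear.

Let $H$ be the identity component of the isometry group of $\omega$ alone. The Cayley parametrization shows that $H(E)$ is dense in $H(\C)$, which contains $G$. In particular $P(g,\delta)$ is non-empty. Given $g$ and small $\varepsilon$ and $\delta\leq\varepsilon/4$, choose $u\in H(E)$ with $\|g^{-1}u-1\|\leq\delta$. Then $u$ permutes the isotropic subspaces of $V$, and
$$P(g,\delta)\subset uP(1,4\delta),\qquad uP(1,\varepsilon/2)\subset P(g,\varepsilon).$$
It is thus enough to check (L2) for $g=1$.

For a rational number $0<t\leq1$, let $d_t$ be the linear map that fixes $e'$, multiplies $e$ by $t^2$, and multiplies the other basis vectors by $t$. It multiplies $\omega$ by $t^2$, so it also permutes the isotropic subspaces of $V$. It preserves $\omega(e,\cdot)$, which is the coordinate along $e'$. We have
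$$P(1,\delta)\subset d_t\PP_2\quad\text{for }\delta<t^2/2,\qquad d_t\PP_{R}\subset P(1,tR).$$
Since $p-2\leq\ell-3$, Prop.~\ref{prop:bounded} gives (L2): take $t<\varepsilon/m'$ and then $\delta<t^2/2$.\endofproof

\subsection{Application}

\begin{corollary}\label{cor:main}
Theorem~\ref{th:general} holds, and hence so does Theorem~\ref{th:Sp}.
\end{corollary}
\Proof: The lower bound is \ref{P:l2}. By \ref{P:ME}, it suffices to prove the upper bound for one lattice, and $\SU(p,q)$ may be replaced by $\mathrm{PU}(p,q)$. Take a torsion-free arithmetic group $\Gamma$ as in Th.~\ref{th:unitary} or Th.~\ref{th:isotropic}. It acts freely and cocompactly on $X$, preserving the orientation, and it is $p$-deep. The dimension of $X$ is $2pq$ in the unitary case and $4pq$ in the two others, so that $\dim X-p\geq 6$. Apply \ref{P:dim}.\endofproof

The method stops at degree $p$ for a definite reason. The lattices of $\U(p,1)$ on which it rests have a non-zero $\ell^2$ Betti number in that degree. For $p\geq3$ they are therefore not $(p+1)$-deep: combine \ref{P:l2} with \ref{P:dim}, or with the retraction onto $Z_{p-1}$ obtained in its proof when $p=3$.

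\begin{question}\label{q:middle}
Is the ergodic dimension of the lattices of $\Sp(n,1)$ equal to $2n$? As a first step, are the torsion-free cocompact ones $(n+1)$-deep?
\end{question}

\subsection{Isotropic Subspaces over a Valuation Ring}\label{sect:valuation}

Let $\OO$ be a valuation ring with residue field $\C$. Let $\LL$ be a free $\OO$-module with an alternating or symmetric form $\omega$ that is hyperbolic of rank $\ell$. A \textit{subspace} means a subspace $L$ of $\LL\otimes\mathrm{Frac}(\OO)$. Then $L\cap\LL$ is a direct summand of $\LL$, and its reduction $\bar L\subset\bar\LL$ has the same dimension as $L$.

We use two standard consequences of Witt's theorem, valid over a local ring in which $2$ is invertible. Any basis of an isotropic subspace of $\bar\LL$ lifts to a part of a hyperbolic basis of $\LL$. For $L$ isotropic of dimension $d$, the module $\LL_L=(L^\perp\cap\LL)/(L\cap\LL)$ is hyperbolic of rank $\ell-d$, with reduction $\bar L^\perp/\bar L$.

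For a non-zero isotropic vector $\bar e\in\bar\LL$, let $\PP(\LL,\bar e)$ be the poset of isotropic subspaces $L$ with $\omega(\bar e,\bar L)\neq0$.

\begin{proposition}\label{prop:valuation}
The poset $\PP=\PP(\LL,\bar e)$ is $(\ell-3)$-acyclic.
\end{proposition}

\Proof: The poset is non-empty, which settles the case $\ell\leq2$. We use induction on $\ell\geq3$. Let $z$ be a reduced $i$-cycle, $0\leq i\leq\ell-3$. In each $L$ occurring in $z$, choose $\bar v_L\in\bar L$ with $\omega(\bar e,\bar v_L)=1$. The isotropic vectors of $\bar e^\perp$ form an irreducible variety that spans $\bar e^\perp$. So we can choose one of them, $\bar\xi$, such that
$$\bar\xi\notin\bar L+\C\bar e\quad\text{and}\quad\omega(\bar\xi,\bar v_L)\neq0\quad\text{for all $L$ occurring in $z$.}$$
Indeed, each of these conditions excludes a proper subspace of $\bar e^\perp$. Lift $\bar e,\bar\xi$ to members $e,\xi$ of a hyperbolic basis with $\omega(e,\xi)=0$, and put $f=\omega(e,\cdot)$ and $g=\omega(\xi,\cdot)$. There is an isotropic $\psi\in\LL$ with $f(\psi)=g(\psi)=1$. Define
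\begin{align*}
\GG&=\{L\in\PP:\ f(v)=1\text{ and }g(v)=0\text{ for some }v\in L\cap\LL\},\\
\BB&=\{L\in\PP:\ \text{for some }c\in\C^*,\ \ \bar g=c\bar f\text{ on }\bar L\ \text{ and }\ \bar\xi-c\bar e\notin\bar L\}.
\end{align*}
These sets are disjoint. In $\PP$, the first is closed upwards and the second downwards. If $\bar f$ and $\bar g$ are independent on $\bar L$, then $(f,g)$ maps $L\cap\LL$ onto $\OO^2$, and $L\in\GG$. Together with the choice of $\bar\xi$, this shows that $z$ is supported in $\GG\cup\BB$.

\smallskip\noindent\textit{The inclusion $\GG\to\PP$ is null-homotopic.}
For $L\in\GG$, put $L_1=L\cap\ker g$, $L_2=L_1+\langle\xi\rangle$ and $L_3=L_2\cap\psi^\perp$. Then
$$L\ \geq\ L_1\ \leq\ L_2\ \geq\ L_3\ \leq\ L_3+\langle\psi\rangle\ \geq\ \langle\psi\rangle .$$
All these subspaces are isotropic and depend monotonically on $L$. They belong to $\PP$: if $v$ is as in the definition of $\GG$, then $v\in L_1$ and $v-\omega(v,\psi)\xi\in L_3\cap\LL$, and $f$ takes the value $1$ on both vectors.

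\smallskip\noindent\textit{The groups $H_i(\GG\cup\BB,\GG)$ vanish for $i\leq\ell-3$.}
Add the elements of $\BB$ to $\GG$ by increasing dimension. When $L$, of dimension $d$, is added, its link is the join of $\PP_{<L}$ and $\GG_{>L}$.

Let $S=\{v\in L\cap\LL: f(v)=1\}$, and consider the simplicial complex of the finite subsets of $S$ that do not span $L$. Taking spans maps it to $\PP_{<L}$. The preimage of the set of elements $\leq L'$ is the full simplex on the non-empty set $S\cap L'$. So this map is a homotopy equivalence, by Quillen's fibre lemma \cite{Qui78}. Every subset with at most $d-1$ elements is a simplex of this complex. Hence $\PP_{<L}$ is $(d-3)$-acyclic.

Let $c$ be the constant attached to $L$. An isotropic $L'\supset L$ belongs to $\GG$ if and only if $\bar g-c\bar f$ does not vanish on $\bar L'$. Indeed, in that case $\bar f$ and $\bar g$ are independent on $\bar L'$; conversely $\bar g-c\bar f$ takes the value $-c\neq 0$ on a vector $v$ as in the definition of $\GG$. Now $\bar\xi-c\bar e$ defines a non-zero isotropic vector of $\bar L^\perp/\bar L$. Therefore $\GG_{>L}\simeq\PP(\LL_L,\bar\xi-c\bar e)$, which is $(\ell-d-3)$-acyclic by induction.

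The join is thus $(\ell-4)$-acyclic, as required. It follows that $z$ is homologous to a cycle of $\GG$, and hence bounds in $\PP$.\endofproof

\Proof\ of Prop.~\ref{prop:bounded}: Otherwise there is, for each integer $s\geq2$, a reduced $i$-cycle $z_s$ of norm $\leq m$ in $\PP_2$ that bounds no chain of norm $\leq s$ in $\PP_s$. Fix a non-principal ultrafilter on the integers. In the ultrapower of $E$, the classes of bounded sequences form a valuation ring $\OO$, whose residue field is $\C$ since $E$ is dense in $\C$. In the ultrapower of $V$, the classes of bounded sequences form a hyperbolic $\OO$-module $\LL$ of rank $\ell$. The subspaces of this ultrapower are the ultraproducts of subspaces of $V$. Such an ultraproduct belongs to $\PP(\LL,\bar e)$ if and only if, for some $R$, almost all of its factors belong to $\PP_R$.

The cycles $z_s$ have only finitely many combinatorial types, so they define a cycle of $\PP(\LL,\bar e)$. By Prop.~\ref{prop:valuation}, it bounds a finite chain. The inclusions and equalities between the finitely many subspaces of this chain hold for almost all of their factors. Hence almost all the $z_s$ bound chains of one fixed norm in one fixed $\PP_R$. This is a contradiction.\endofproof

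\end{document}
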